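\documentclass[twocolumn,aps,prl]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\def\endproof{\vrule height6pt width6pt depth0pt}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\STAB}{{\rm STAB}}
\newcommand{\THB}{{\rm TH}}
\newcommand{\id}{\openone}

\begin{document}

\title{Graph-Theoretic Limit to Quantum Nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lov\'asz number of the exclusivity graph bounds the quantum value of Bell and noncontextuality inequalities alike. We show that Bell experiments obey a second constraint: for any number of parties and any dimension, the squares of the quantum probabilities belong to the stable set polytope of the graph. Consequently, a sum of $n$ probabilities with local bound $\alpha$ has quantum value at most $\sqrt{n\alpha}$, which can be below the Lov\'asz number by almost a factor $\sqrt{n}$. We also show that this bound is attained up to a factor $n^{o(1)}$, and that it does not follow from no-signaling and the Lov\'asz bound together. The largest ratio between the quantum and classical values of a positive combination of $n$ probabilities is therefore $n^{1/2-o(1)}$ for nonlocality, whereas it is $n^{1-o(1)}$ for contextuality.
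\end{abstract}

\maketitle

{\em Introduction.---}Quantum theory (QT) violates both Bell inequalities \cite{Bell64,CHSH69} and noncontextuality (NC) inequalities \cite{KCBS08}. The former are the special case of the latter in which tests are compatible because they are performed on separate systems. It is natural to ask how much of the quantum violation is lost by insisting on this separation.

Cabello, Severini, and Winter (CSW) gave a common framework for the two kinds of inequalities \cite{CSW14}. They write an inequality as a positive combination of probabilities and record in a graph $G$ which of its events are exclusive. The classical maximum is then the independence number $\alpha$ of $G$, and the quantum maximum is at most the Lov\'asz number $\vartheta$. Every graph has a NC inequality that attains $\vartheta$. Using this fact and graphs found by Feige \cite{Feige97}, Amaral, Terra Cunha, and Cabello showed that a sum of $n$ probabilities can exceed its noncontextual bound by a factor $n^{1-o(1)}$, a phenomenon they called absolute maximal contextuality \cite{ATC15}. They left open how large nonlocality can be when the scenario is unrestricted.

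Less is known for Bell inequalities. They cannot attain $\vartheta$ for the pentagon \cite{SBBC13}, for the other odd cycles of length at least five, or for the complement of the heptagon \cite{PRTC24}, but in these cases the deficit is small. Edge-colored multigraphs \cite{RDLTC14} and semidefinite hierarchies \cite{NPA08} give finer bounds, which have to be computed for each assignment of the events to parties. There are also general bounds in terms of the numbers of settings and outcomes or of the dimension \cite{JP11,PV16}, and polynomial relations between the quantum and classical biases of special games \cite{BBBLL18}. These concern two parties or deteriorate as parties are added.

In this Letter we give a bound for Bell inequalities that depends only on the weighted graph and improves on $\vartheta$ by up to a power of $n$. It follows from a property of multipartite states: a single separable state reproduces at least the square of the probability of every product outcome. We then show that the bound is optimal up to a factor $n^{o(1)}$. This answers the question of Ref.~\cite{ATC15}, in the measure used there and up to that factor. In particular, QT does not allow for absolute maximal nonlocality, although no-signaling theories do.

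{\em Exclusivity graphs of Bell experiments.---}A Bell experiment involves $m$ parties, each with finitely many tests having finitely many outcomes. An {\em event} specifies one test and one outcome for each of some of the parties. Two events are {\em exclusive} if they assign different outcomes to the same test of the same party. We consider expressions
\begin{equation}
 S=\sum_{j=1}^n w_j\,p_j,\qquad p_j=P(e_j),\qquad w_j>0,
\end{equation}
where $e_1,\ldots,e_n$ are distinct events, and we put $W=\sum_j w_j$. Any Bell inequality can be brought to this form using normalization \cite{CSW14}, and all ratios below refer to this form. The exclusivity graph $(G,w)$ has a vertex of weight $w_j$ for each $e_j$ and an edge for each exclusive pair. We omit $w$ when all weights are~1.

A deterministic strategy assigns an outcome to every test. The events that it produces form an independent set of $G$, and each independent set is contained in a set of this kind. Hence, for local hidden variable (LHV) models, the vector $p=(p_j)$ belongs to the stable set polytope $\STAB(G)$, which is the convex hull of the indicator vectors of the independent sets. The local bound of $S$ is the largest weight $\alpha(G,w)$ of an independent set. Subsets of independent sets are independent, so $0\le p'\le p\in\STAB(G)$ implies $p'\in\STAB(G)$.

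In QT the parties share a state $\rho$ on ${\cal H}_1\otimes\cdots\otimes{\cal H}_m$, and $p_j=\tr(\rho E_j)$. Here $E_j$ is a {\em product effect}, that is, a tensor product of $m$ operators lying between $0$ and $\id$. Local measurements can be dilated to projective ones, so by Ref.~\cite{CSW14} the vector $p$ belongs to the theta body $\THB(G)$ \cite{Lovasz79,GLS86}. This is the set of vectors $(|\langle\psi|v_j\rangle|^2)$, where $|\psi\rangle$ and the $|v_j\rangle$ are unit vectors and $\langle v_j|v_l\rangle=0$ whenever $j$ and $l$ are adjacent. The maximum of $\sum_j w_jp_j$ over $\THB(G)$ is $\vartheta(G,w)$.

We introduce the smaller set
\begin{equation}
 {\cal B}(G):=\left\{p\in\THB(G):(p_1^2,\ldots,p_n^2)\in\STAB(G)\right\}
\end{equation}
and denote by $\beta(G,w)$ the maximum of $\sum_j w_jp_j$ over ${\cal B}(G)$. Since $p_j^2\le p_j$, we have $\STAB(G)\subseteq{\cal B}(G)\subseteq\THB(G)$.

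We first show that Bell experiments never leave ${\cal B}(G)$. A state is called separable if it is a mixture of products of $m$ local states.

{\em Result~1:} (i) For every state $\rho$ of $m$ finite-dimensional systems, there is a separable state $\sigma$ such that
\begin{equation}
 \tr(\sigma E)\ge[\tr(\rho E)]^2
 \label{square}
\end{equation}
for all product effects $E$.

(ii) In every quantum Bell experiment, with any number of parties and any local dimensions, $p\in{\cal B}(G)$. Therefore,
\begin{equation}
 S \stackrel{\mbox{\tiny LHV}}{\leq} \alpha(G,w)
 \stackrel{\mbox{\tiny{\em Q}, Bell}}{\leq} \beta(G,w)
 \leq \vartheta(G,w).
 \label{chain}
\end{equation}
Moreover,
\begin{equation}
 \beta(G,w)\le\sqrt{W\alpha(G,w)}\le\sqrt{n}\,\alpha(G,w).
 \label{root}
\end{equation}

{\em Proof:} Let $d$ be the dimension of the whole system. Fix product effects $E_1,\ldots,E_n$ and weights $w_j\ge0$, and let
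\begin{equation}
 h=\max_{\sigma\ {\rm separable}}\ \sum_j w_j\tr(\sigma E_j).
\end{equation}
The main step is to prove that
\begin{equation}
 \sum_j w_j[\tr(\rho E_j)]^2\le h.
 \label{key}
\end{equation}
The operators $A_j=\sqrt{E_j}$ are again tensor products of local operators. Consider the map
\begin{equation}
 \Phi(X)=\sum_j w_j A_jXA_j.
\end{equation}
We will estimate its powers from above and from below.

If $X$ is a nonnegative multiple of a separable state, then so is $\Phi(X)$, and
\begin{equation}
 \tr\Phi(X)=\sum_j w_j\tr(XE_j)\le h\tr X.
\end{equation}
Starting from $X=\id$ and iterating, we obtain
\begin{equation}
 \tr\Phi^t(\id)\le d\,h^t\qquad(t=1,2,\ldots).
 \label{upper}
\end{equation}

Now regard $\Phi$ as a linear operator on the space of Hermitian matrices with inner product $\langle X,Y\rangle=\tr(XY)$ and norm $\|\cdot\|_2$. It is self-adjoint. It is also positive semidefinite, because $\langle X,A_jXA_j\rangle=\|A_j^{1/2}XA_j^{1/2}\|_2^2$. The matrix $R=\sqrt{\rho}$ is a unit vector of this space, so Jensen's inequality gives $\langle R,\Phi(R)\rangle^t\le\langle R,\Phi^t(R)\rangle$. In addition, $0\le R\le\id$ and $\Phi$ preserves the operator order. Thus,
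\begin{equation}
 \langle R,\Phi(R)\rangle^t\le\tr[R\,\Phi^t(R)]\le\tr\Phi^t(\id)\le d\,h^t.
\end{equation}
Taking $t$th roots and letting $t\to\infty$ removes the dimension and leaves $\langle R,\Phi(R)\rangle\le h$. On the other hand, the Cauchy-Schwarz inequality and $A_j\ge E_j$ give
\begin{align}
 \langle R,A_jRA_j\rangle&=\|R^{1/2}A_jR^{1/2}\|_2^2
 \ge\langle R,R^{1/2}A_jR^{1/2}\rangle^2\nonumber\\
 &=[\tr(\rho A_j)]^2\ge[\tr(\rho E_j)]^2.
\end{align}
Summing with weights $w_j$ proves Eq.~(\ref{key}).

The function $\sum_j w_j\{\tr(\sigma E_j)-[\tr(\rho E_j)]^2\}$ is affine in $\sigma$ and in $w$. By Eq.~(\ref{key}), its maximum over separable $\sigma$ is nonnegative for every probability vector $w$. The minimax theorem then provides one separable $\sigma$ that satisfies Eq.~(\ref{square}) for all of $E_1,\ldots,E_n$. For each $E$, the separable states satisfying Eq.~(\ref{square}) form a compact set. We have shown that any finitely many of these sets intersect, so all of them do. This proves (i).

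Local measurements on a separable state have a LHV model. Hence $(\tr(\sigma E_j))$ belongs to $\STAB(G)$, and by Eq.~(\ref{square}) so does $(p_j^2)$. If the local spaces are infinite dimensional, compress $\rho$ and the measurements with local finite-rank projectors, and renormalize the state. Suitable projectors give probabilities arbitrarily close to $p$, and $\STAB(G)$ is closed. This proves that $p\in{\cal B}(G)$. Finally, every $p\in{\cal B}(G)$ satisfies
\begin{equation}
 \Big(\sum_j w_jp_j\Big)^2\le W\sum_j w_jp_j^2\le W\alpha(G,w),
\end{equation}
and $W\le n\,\alpha(G,w)$ because each vertex is an independent set. This proves (ii).\hfill\endproof

{\em Comments:} For two parties, Eq.~(\ref{square}) is elementary. The probability of an event is at most each of its two marginals, so one can take for $\sigma$ the product of the reduced states. For $m$ parties, that argument gives only the $m$th power of $\tr(\rho E)$. The content of Result~1 is that the exponent stays equal to~2.

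The proof is a power iteration in the spirit of the Perron-Frobenius theory of positive maps \cite{EH78}. Physically, $\Phi^t(\id)$ describes white noise after $t$ rounds of postselected local measurements. This process creates no entanglement, and yet its success rate per round is asymptotically at least the left-hand side of Eq.~(\ref{key}), however entangled $\rho$ is.

{\em Examples:} For the pentagon and for the eight-vertex graph of the Clauser-Horne-Shimony-Holt inequality, $\vartheta$ is attained with all $p_j$ equal to $1/\sqrt5$ and $(2+\sqrt2)/8$, respectively \cite{CSW14}. The squares of these numbers are below $2/5$ and $3/8$, and the constant vectors with the latter entries belong to $\STAB(G)$. Thus $\beta=\vartheta$, and Result~1 adds nothing for these graphs.

The situation changes for strongly contextual graphs. Let $\ell$ be a multiple of~4, and let $G$ have as vertices the $n=2^\ell$ vectors in $\{\pm1\}^\ell$, with orthogonal vectors adjacent. Normalizing them and taking $|\psi\rangle=(1,0,\ldots,0)$ shows that $\vartheta(G)\ge2^\ell/\ell$. Frankl and R\"odl proved that $\alpha(G)\le(2-c)^\ell$ for an absolute constant $c>0$ \cite{FR87}. By Eq.~(\ref{root}), every Bell inequality with this graph satisfies
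\begin{equation}
 S\stackrel{\mbox{\tiny{\em Q}, Bell}}{\leq}\ell\,(1-c/2)^{\ell/2}\,\vartheta(G).
\end{equation}
Only an exponentially small fraction of the Lov\'asz number is accessible.

With unit weights, Result~1 says that $S\le\sqrt{n\alpha(G)}$. We next show that this tradeoff is essentially optimal over the whole range of $\alpha(G)$. Logarithms are to base~2.

{\em Result~2:} For all sufficiently large $n$ and all integers $a$ with $2^{2\sqrt{\log n}}\le a\le n$, there is a Bell inequality with $n$ events of weight~1 and $\alpha(G)\le a$ for which QT reaches
\begin{equation}
 S\ge n^{-\epsilon_n}\sqrt{na},\qquad
 \epsilon_n=O\!\left(\frac{\log\log\log n}{\log\log n}\right).
 \label{tight}
\end{equation}
Consequently, the largest ratio between the quantum and local values of a Bell inequality with $n$ events is $n^{1/2-o(1)}$.

{\em Proof:} We use the randomized graph product \cite{BS92,Feige97} in the following form. Suppose that a Bell experiment has at most $D$ deterministic strategies. Let $\mu$ be a distribution on its events such that each of these strategies produces a $\mu$-random event with probability at most $\delta$. Give $t$ copies of the experiment to disjoint groups of parties, and form a composite event by drawing one event from $\mu$ independently in each copy. Let $G$ be the exclusivity graph of $n$ independently drawn composite events. Then, for every integer $a\ge6n\delta^t$,
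\begin{equation}
 \Pr[\alpha(G)\ge a]\le D^t\,2^{-a}.
 \label{sample}
\end{equation}
Indeed, there are at most $D^t$ deterministic strategies, and each of them produces $a$ or more of the events with probability at most
\begin{equation}
 \binom{n}{a}\delta^{ta}\le\left(\frac{3n\delta^t}{a}\right)^a\le2^{-a}.
 \label{tail}
\end{equation}
To ensure that the events are distinct, add a spectator party with $n$ single-outcome tests and include the $j$th test in the $j$th event. This changes neither $G$ nor any probability.

We apply this to the bipartite Khot-Vishnoi experiment \cite{KV15,KRT10}, following its analysis by Buhrman, Regev, Scarpa, and de Wolf \cite{BRSW12}. Let $K=2^k\ge4$. The set $\{\pm1\}^K$ is a group under entrywise multiplication, and the $K$ rows of the Sylvester-Hadamard matrix form a subgroup. Each party has one test for each of the $2^K/K$ cosets of this subgroup, and its outcomes are the $K$ elements of the coset. We may thus take $D=2^{2\cdot2^K}$. An event is a pair $(u,v)$ of elements of $\{\pm1\}^K$. Under $\mu$, the vector $u$ is uniform and $v_s=u_sz_s$ for $s=1,\ldots,K$, where the $z_s$ are independent signs of mean $r=1/k$.

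A deterministic strategy is a pair of subsets of $\{\pm1\}^K$, each of density $1/K$. Let $f$ and $g$ be their indicator functions. The strategy produces a $\mu$-random event with probability $\sum_T r^{|T|}\hat f(T)\hat g(T)$, where $\hat f$ and $\hat g$ are the Fourier coefficients and $T\subseteq\{1,\ldots,K\}$. The hypercontractive inequality implies that the indicator $f$ of a set of density $\lambda$ satisfies $\sum_T r^{|T|}\hat f(T)^2\le\lambda^{2/(1+r)}$ \cite{KKL88,BRSW12}. By the Cauchy-Schwarz inequality, the probability above is at most $K^{-2/(1+r)}\le K^{-2+2r}$. We may thus take $\delta=4/K^2$.

In QT, the vectors $|u\rangle=K^{-1/2}\sum_s u_s|s\rangle$ with $u$ in a given coset form an orthonormal basis. Measuring these bases on the state $K^{-1/2}\sum_s|s,s\rangle$ gives $P(u,v)=\langle u|v\rangle^2/K$. This is at most $1/K$. Its mean under $\mu$ is at least $1/(k^2K)$, because $\langle u|v\rangle$ has mean $r$. With $t$ independent copies of the state, the value $S$ of the $n$ sampled events therefore has mean at least $S_0=n(k^2K)^{-t}$ and never exceeds $k^{2t}S_0$. It follows that
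\begin{equation}
 \Pr[S\ge S_0/2]\ge k^{-2t}/2.
 \label{good}
\end{equation}

It remains to choose the parameters. Let $K$ be the power of~2 with $\frac12\sqrt{\log n}<K\le\sqrt{\log n}$, and let $t$ be the least integer such that $6n\delta^t\le a$. Then $t\ge1$ and
\begin{equation}
 (K/2)^{t-1}<\sqrt{6n/a}.
 \label{tmin}
\end{equation}
In particular, $t=O(\log n/k)$. For large $n$ we have $3t\le2^{\sqrt{\log n}}$, and hence $a\ge3t\,2^K$. The right-hand side of Eq.~(\ref{sample}) is then at most $2^{-t2^K}$, which is smaller than $k^{-2t}/2$. By Eq.~(\ref{good}), some sample has both $\alpha(G)<a$ and $S\ge S_0/2$. For this sample, Eq.~(\ref{tmin}) gives
\begin{equation}
 S\ge\frac{n}{2(k^2K)^t}\ge\frac{\sqrt{na}}{\sqrt6\,K\,(2k^2)^t}.
\end{equation}
The last denominator is $n^{O(\log k/k)}$, and $k=\frac12\log\log n+O(1)$. This proves Eq.~(\ref{tight}). The smallest allowed $a$ gives a ratio of at least $n^{1/2-o(1)}$, and by Eq.~(\ref{root}) no choice of events and weights gives more than $\sqrt n$.\hfill\endproof

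{\em Comments:} A single copy of the experiment, with $K\to\infty$, shows that the exponent~2 in Eq.~(\ref{square}) cannot be lowered, even at the cost of a constant factor.

For unit weights, the ratio $n^{1/2-o(1)}$ requires a growing number of parties. To see this, write $\alpha=\alpha(G)$. We claim that no-signaling implies $S\le m!\,\alpha^m$, and argue as in the sunflower lemma \cite{ER60}. By adding single-outcome tests, we may assume that every event involves all $m$ parties. A maximal family of events sharing no tests is independent, so it involves at most $m\alpha$ tests, and every event contains one of them. Take the events containing a given one of these tests. For $m=1$ they contribute at most~1 to $S$. For $m>1$, conditioning on the outcome of that test turns their contribution into an average of $(m-1)$-party expressions with local bounds at most $\alpha$. The claim follows by induction. Combining it with $(S/\alpha)^2\le n/\alpha$, we find that in QT
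\begin{equation}
 S/\alpha\le\left(m!\,n^{m-1}\right)^{1/(2m-1)}.
\end{equation}
For two parties, this is $(2n)^{1/3}$.

Result~1 for two parties uses nothing but no-signaling \cite{PR94}. One may therefore wonder whether in general it follows from no-signaling, possibly with the help of the CSW condition $p\in\THB(G)$. It does not.

{\em Result~3:} For every $\epsilon>0$ and all sufficiently large $n$, there is a Bell inequality with $n$ events of weight~1 such that:

(i) Its local bound is $\alpha(G)=O(\log n)$, and so its quantum value is $O(\sqrt{n\log n})$. The implied constants depend only on $\epsilon$.

(ii) There are no-signaling correlations with $p\in\THB(G)$ and $S\ge n^{1-\epsilon}$. In particular, $\vartheta(G)\ge n^{1-\epsilon}$.

{\em Proof:} Fix $m\ge3$, $K\ge2$, and a prime $q>m$. Each party has $q$ tests, labeled by $\mathbb{F}_q$, with outcomes $0,1,\ldots,K$. To each $(y,z)\in\mathbb{F}_q^2$ we associate an event $e$ in which party $i$ performs the test $x_i(e)=y+iz$ and obtains an outcome $c_i(e)\in\{1,\ldots,K\}$. Any two tests of different parties occur together in exactly one of these $q^2$ events. Let $G_0$ be their exclusivity graph.

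Choose the $c_i(e)$ independently and uniformly. The outcome $0$ occurs in no event, so only $K^{mq}$ deterministic strategies matter. Each of them produces the events independently with probability $K^{-m}$. As in Eq.~(\ref{tail}), the probability that $\alpha(G_0)\ge a:=\lceil6q^2K^{-m}\rceil$ is at most $K^{mq}2^{-a}$, which is less than~1 for large $q$. We fix $q$ and the outcomes so that
\begin{equation}
 \alpha(G_0)<6q^2K^{-m}.
 \label{base}
\end{equation}

Next we construct no-signaling correlations in which every event has probability
\begin{equation}
 p_0=\frac{1}{m(m-1)K}.
\end{equation}
We do so by padding with the outcome $0$, in the spirit of the conversions of sub-no-signaling strategies in Refs.~\cite{LW16,HK20}. Given tests $x_1,\ldots,x_m$, let $B_e=\{i:x_i=x_i(e)\}$, and call $e$ active if $|B_e|\ge2$. Let $N_{i,c}$ be the number of active events with $i\in B_e$ and $c_i(e)=c$. For these events, the sets $B_e\setminus\{i\}$ are nonempty and disjoint, so $N_{i,c}\le m-1$. The outcomes are distributed as follows.

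(a) For each active $e$, with probability $p_0$, each party $i\in B_e$ obtains $c_i(e)$ and the others obtain~$0$.

(b) For each $i$ and each $c\ne0$, with probability $(m-1-N_{i,c})p_0$, party $i$ obtains $c$ and the others obtain~$0$.

(c) With the remaining probability, all parties obtain~$0$.

A given party obtains a given nonzero outcome with probability $(m-1)p_0$. The total probability of (a) and (b) is thus at most $mK(m-1)p_0=1$, and the distribution is well defined. A given set of two or more parties obtains given nonzero outcomes with probability $p_0$ if some event contains those tests and outcomes, and with probability $0$ otherwise. None of these marginals depends on the tests of the remaining parties, and they determine all other marginals by inclusion and exclusion. The correlations are therefore no-signaling, and $P(e)=p_0$ for every~$e$.

To see that these probabilities belong to $\THB(G_0)$, take for each test $x$ of each party $i$ a regular simplex of vectors $|i,x,c\rangle$, $c=1,\ldots,K$, with squared norms $K-1$ and mutual inner products $-1$. Take also a unit vector $|\psi\rangle$ and a unit vector $|e\rangle$ for each event. Place the simplices and all these unit vectors in mutually orthogonal subspaces, and define
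\begin{equation}
 |v_e\rangle=\sqrt{p_0}\,\Big(|\psi\rangle+\sum_{i=1}^m|i,x_i(e),c_i(e)\rangle+\gamma|e\rangle\Big),
\end{equation}
where $\gamma^2=1/p_0-1-m(K-1)\ge0$. These are unit vectors with $\langle\psi|v_e\rangle^2=p_0$. Two exclusive events share exactly one test and differ in its outcome, so their vectors have inner product $p_0(1-1)=0$.

Finally, let $K=2$ and let $\mu$ be uniform on the $q^2$ events. By Eq.~(\ref{base}), we may take $\delta=6\cdot2^{-m}$ in Eq.~(\ref{sample}). Fix $m$ so large that $\delta<1$ and $p_0\ge\delta^{\epsilon/2}$. The numbers $q$, $D$, and $\delta$ now depend only on $\epsilon$. Let $t=O(\log n)$ be the least integer with $\delta^t\le1/n$. Equation~(\ref{sample}) with $a=6+\lceil t\log D\rceil$ provides $n$ composite events with $\alpha(G)=O(\log n)$. Together with Result~1, this proves (i).

Independent copies of the correlations above are no-signaling, and they give each composite event the probability $p_0^t\ge(\delta/n)^{\epsilon/2}$. This is at least $n^{-\epsilon}$ when $n\ge1/\delta$. Exclusive composite events are exclusive in some copy, so tensor products of the vectors $|v_e\rangle$ show that $p\in\THB(G)$. This proves (ii).\hfill\endproof

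{\em Comments:} Result~3 shows that, on actual Bell inequalities, $\beta(G)$ can be smaller than both $\vartheta(G)$ and the no-signaling value by a factor $n^{1/2-\epsilon}$, for any $\epsilon>0$.

Three parties already suffice to leave ${\cal B}(G)$. For $m=3$ and $K>216$, Eq.~(\ref{base}) gives $\sum_eP(e)^2=q^2/(36K^2)>\alpha(G_0)$. These tripartite correlations are not quantum, although their probabilities on $G_0$ can be produced in a quantum contextuality experiment. No principle that looks only at the probabilities on $G_0$, and that admits all quantum contextuality experiments, can exclude them.

{\em Applications.---}Result~1 turns any upper bound on the local value of an inequality into an upper bound on its quantum value, with no optimization over states or measurements. For example, consider a nonlocal game in which at most $L$ tuples of answers are accepted for each tuple of questions. Weighting each winning event by the probability of its questions gives $W\le L$. The classical and quantum winning probabilities therefore satisfy $\omega_C\ge\omega_Q^2/L$ for any number of players. Answering according to the marginals guarantees only $\omega_Q^m/L^{m-1}$.

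The result also ties nonlocality to coloring. A partition of $G$ into $\chi(G)$ independent sets gives $W\le\chi(G)\,\alpha(G,w)$, so Bell violations are at most $\sqrt{\chi(G)}$. In particular, if each event is exclusive with at most $\Delta$ others, then the violation is at most $\sqrt{\Delta+1}$, however many events and parties there are.

Equation~(\ref{key}) is of use outside Bell experiments as well. Let $H=\sum_jw_j(\id-E_j)$ be a Hamiltonian in which the $E_j$ are product projectors and $W=1$. If its ground energy is $\eta$, then some product state has energy at most $1-(1-\eta)^2\le2\eta$. The factor does not depend on the dimension or on the number of sites on which each term acts.

{\em Conclusions.---}We have shown that the separation of the parties leaves a trace that can be read from the exclusivity graph alone: the squared quantum probabilities must satisfy all the classical inequalities of the graph. This places a new number $\beta(G,w)$ between the independence number and the Lov\'asz number. It limits the violation of a Bell inequality with $n$ events to $\sqrt n$, and QT reaches this limit up to a factor $n^{o(1)}$. In this sense, the maximum of quantum nonlocality is the square root of the maximum of quantum contextuality.

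Several questions remain. The inequalities in Results~2 and~3 are obtained by random sampling, and we have not determined the factor $n^{o(1)}$ or the optimal exponent for a fixed number of parties. Unlike $\vartheta$, the number $\beta$ is not known to be efficiently computable. Finally, our proof of Result~1 relies on the tensor product structure, and we do not know whether $p\in{\cal B}(G)$ holds for three or more parties whose measurements are only assumed to commute.

\end{document}
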